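\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem*{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{A_\mu^\psi}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bergman-Orlicz spaces with arbitrary radial weights]{Bergman-Orlicz spaces with arbitrary radial weights, and their composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the standard weights on the unit ball $\B_N$, $N\ge2$, Charpentier proved that a Bergman-Orlicz space is a growth space exactly when all its composition operators are bounded, and that this happens exactly when the Orlicz function $\psi$ satisfies the $\Delta^2$--condition. We settle both questions for every radial measure and every Orlicz function. If $W(h)$ is the mass of $\{|z|\ge 1-h\}$, all composition operators are bounded if and only if $\psi^{-1}\big(1/(hW(h/2))\big)\le C\psi^{-1}\big(1/W(h)\big)$, if and only if the space is a growth space with a doubling weight. One fixed symbol serves as a test for all these spaces. Growth spaces with arbitrary weights are characterized through a formula for the norm of point evaluations. It follows that $\psi$ admits a weight for which all composition operators are bounded if and only if it satisfies the $\Delta^1$--condition. Contrary to a published statement, every Hardy-Orlicz space of $\B_N$, $N\geq2$, carries an unbounded composition operator.
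\end{abstract}

\maketitle

\section{Introduction and first definitions}

A holomorphic self-map $\phi$ of the unit ball $\B_N$ of $\C^N$ induces the composition operator $C_\phi f=f\circ\phi$. On the classical Hardy and Bergman spaces this operator is always bounded when $N=1$, but not when $N\ge2$ \cite{CM}. On $H^\infty$ it is bounded in every dimension. Orlicz norms fill the gap between these cases. Composition operators on the resulting spaces were studied by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza on the disc \cite{LLQR}, and by Charpentier on the ball \cite{Ch11,Ch13,Ch}. The first main theorem of \cite{Ch} locates the transition for the standard weights $(1-|z|^2)^\alpha$, $\alpha>-1$. It says that the following are equivalent: $\psi$ satisfies the $\Delta^2$--condition; the Bergman-Orlicz space is a growth space; all composition operators are order bounded; and, when $N\ge2$, all of them are bounded, or merely the one with symbol $\varphi(z)=(N^{N/2}z_1\cdots z_N,0')$.

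Less is known for other weights. On the disc, the weighted Hilbert spaces on which all composition operators are bounded are described in \cite{LLQR2}. Bergman-Orlicz spaces of the disc with doubling weights and moderately growing $\psi$ are studied in \cite{LWZ} and in the references given there. We are not aware of any extension of Charpentier's theorem beyond the standard weights. Here we treat all radial measures, including those which have atoms, vanish on annuli, decay arbitrarily fast or live on the sphere.

We now define the spaces. By an \emph{Orlicz function} we mean a convex increasing bijection $\psi$ of $[0,\infty)$. It satisfies the \emph{$\Delta^2$--condition} if $\psi(x)^2\le\psi(Cx)$, and the \emph{$\Delta^1$--condition} if $x\psi(x)\le\psi(Cx)$, for some $C$ and all large $x$. Throughout, $\mu$ is a Borel probability measure on $[0,1]$ such that
\[
W(h):=\mu([1-h,1])>0,\qquad 0<h\le1 .
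\]
Let $\sigma$ be the normalized surface measure on the sphere $\Sp_N$, and let $\nu$ be the image of $\mu\otimes\sigma$ under $(r,\zeta)\mapsto r\zeta$. For $f$ in the space $H(\B_N)$ of holomorphic functions, the means
\[
\mathcal M(f,r)=\int_{\Sp_N}\psi(|f(r\zeta)|)\,d\sigma(\zeta)
\]
increase with $r$, and $\mathcal M(f,1)$ denotes their limit. The space $\A(\B_N)$ consists of those $f$ for which
\[
\|f\|=\inf\Big\{\lambda>0:\ \int_{[0,1]}\mathcal M(f/\lambda,r)\,d\mu(r)\le1\Big\}<\infty .
\]
If $\mu(\{1\})=0$, it is $H(\B_N)\cap L^\psi(\nu)$ with the Luxemburg norm. If $\mu(\{1\})>0$, it is the Hardy-Orlicz space $H^\psi(\B_N)$, and we extend its elements to $\Sp_N$ by radial limits. We say that $C_\phi$ is \emph{order bounded} if it maps $\A$ into itself and there is $y\in L^\psi(\nu)$ such that $|f\circ\phi|\le y$ holds $\nu$-a.e.\ whenever $\|f\|\le1$.

A \emph{weight} is a function $v$ on $\B_N$ which is bounded above and below by positive constants on each compact set. It defines the \emph{growth space} $H_v^\infty=\{f\in H(\B_N):\sup|f|v<\infty\}$. The weight is \emph{doubling} if it is a nonincreasing function of $|z|$ and $v(1-h)\le Cv(1-h/2)$. Finally, we say that $\psi$ satisfies the \emph{$\Delta^2_\mu$--condition} if, for some $C$,
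\begin{equation}\label{cond}
\psi^{-1}\Big(\frac1{h\,W(h/2)}\Big)\le C\,\psi^{-1}\Big(\frac1{W(h)}\Big),\qquad0<h\le1 .
\end{equation}

Our main result is the following (Theorem \ref{main}).

\begin{Thm}
Let $M\ge1$ and $N\ge2$. There is a holomorphic self-map $\Theta$ of $\B_N$ such that, for every $\psi$ and every $\mu$, the following are equivalent.
\begin{enumerate}
\item $\psi$ satisfies the $\Delta_\mu^2$--condition;
\item $\A(\B_M)=H_v^\infty(\B_M)$ for some doubling weight $v$;
\item every composition operator on $\A(\B_M)$ is order bounded;
\item every composition operator is bounded on $\A(\B_N)$;
\item $C_\Theta$ is bounded on $\A(\B_N)$.
\end{enumerate}
In (2) one can take $v(z)=1/\psi^{-1}\big(1/W(1-|z|)\big)$.
\end{Thm}

For the standard weights $W(h)\approx h^{\alpha+1}$, and \eqref{cond} is the $\Delta^2$--condition. In general $\Delta^2$ is neither necessary nor sufficient. Over all weights the exact threshold is $\Delta^1$ (Corollary \ref{delta1}). For Hardy-Orlicz spaces \eqref{cond} always fails, which corrects a statement in the literature (Corollary \ref{hardy}). The symbol $\varphi$ is no longer an adequate test (Remark \ref{oldsymbol}), and we obtain $\Theta$ from a random construction. The equivalence of (2), (3) and (4) in dimension $N\geq 2$ even holds for non-radial measures (Theorem \ref{nonradial}).

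The word ``doubling'' cannot be removed from (2), as Remark \ref{example} shows. Our second result (Theorems \ref{evaluation} and \ref{growth}) deals with arbitrary growth spaces. For integers $p\ge0$ and $m\ge1$, set
\[
\beta(p,m)=\inf\Big\{\lambda>0:\ \int_{[0,1]}\psi(s^p/\lambda)\,d\mu(s)\le m(p+1)^{N-1}\Big\},
\]
and, for $0\le r\le1$,
\begin{equation}\label{defE}
E(r)=\sup_{0\le p\le q}\ \min\Big\{\frac{r^p}{\beta(p,q-p+1)},\ \frac{r^q}{\beta(q,q-p+1)}\Big\}.
\end{equation}

\begin{Thm}
Let $N\ge1$. For every $\psi$ and every $\mu$, the norm of the evaluation at $z$ on $\A(\B_N)$ is comparable to $E(|z|)$, with constants depending only on $N$. Moreover, $\A(\B_N)$ is a growth space if and only if $E\in L^\psi(\mu)$.
\end{Thm}

Section 2 contains the proof of this second result. In Section 3 we construct $\Theta$ and prove the main theorem. Section 4 is about particular classes of weights and non-radial measures, and lists what remains open.

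\begin{notation}
We write $\lesssim$ and $\approx$ for inequalities up to constants, which may depend on the dimension, $\psi$ and $\mu$ unless stated otherwise. The evaluation at $z$ is $\delta_z$, and $e_1=(1,0')$. For $a\ge0$ we put
\[
G_a(h)=\psi^{-1}\Big(\frac1{h^aW(h)}\Big),\qquad0<h\le1 .
\]
This is nonincreasing in $h$ and nondecreasing in $a$. We call $G_a$ doubling if $G_a(h/2)\lesssim G_a(h)$. We constantly use that $\psi(tx)\le t\psi(x)$ and $\psi^{-1}(x/t)\le\psi^{-1}(x)/t$ for $0<t\le1$. In particular, \eqref{cond} means that $G_1(h/2)\lesssim G_0(h)$.
\end{notation}

\section{Radial Bergman-Orlicz spaces and growth spaces}

\subsection{Elementary estimates}

\begin{lemma}\label{basic}
Let $f\in\A(\B_N)$ with $\|f\|\le1$, and let $0<h\le1$.
\begin{enumerate}
\item If $|f((1-h)\zeta)|\ge\lambda$ for all $\zeta$ in a set of $\sigma$-measure $\tau>0$, then $\lambda\le\psi^{-1}\big(1/(\tau W(h))\big)$.
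\item If $|z|=1-h$ and $0<\ell<h$, then $\psi(|f(z)|)\le(2/\ell)^N/W(h-\ell)$. In particular $|f(z)|\le2^NG_N(h/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the means increase, $W(h)\mathcal M(f,1-h)\le1$, which gives (1). The function $\psi(|f|)$ is plurisubharmonic, so it is dominated by its invariant Poisson integral over the sphere of radius $1-h+\ell$. At the point $z$ the kernel is at most $(2/\ell)^N$. This gives (2), the last claim being the case $\ell=h/2$.
\end{proof}

By (2) and Fatou's lemma, $\A$ is a Banach space with continuous point evaluations. We shall also use, with constants depending only on $N$, the estimates $\int|\zeta_1|^p\,d\sigma\approx(p+1)^{1-N}$ and $\sigma\{|\zeta_1|^p\ge1/2\}\approx(p+1)^{1-N}$. They follow from $\sigma\{|\zeta_1|^2\ge s\}=(1-s)^{N-1}$. By convexity they give
\begin{equation}\label{slice}
\frac{\psi(x/2)}{(p+1)^{N-1}}\lesssim\int_{\Sp_N}\psi(x|\zeta_1|^p)\,d\sigma(\zeta)\lesssim\frac{\psi(x)}{(p+1)^{N-1}},\qquad x\ge0 .
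\end{equation}

\subsection{Point evaluations}

For a general $\mu$ there is no natural scale on which to apply the sub-mean value property. The next lemma lets the function choose the scale, simultaneously for all radii.

\begin{lemma}\label{poly}
There is an absolute constant $c>0$ with the following property. Let $P$ be a polynomial in one variable with $\max_{|w|=1}|P(w)|=1$. Then there are integers $0\le p\le q$ such that, for all $\rho\ge0$ and $\lambda>0$,
\[
\frac1{2\pi}\int_0^{2\pi}\psi\big(\lambda|P(\rho e^{it})|\big)\,dt\ge\frac c{q-p+1}\,\psi\big(c\lambda\max(\rho^p,\rho^q)\big).
\]
\end{lemma}

\begin{proof}
For $0\le\ell\le1$ and $s\in\mathbb R$, let
\[
\Lambda_\ell(s)=\log\max_{t_0}\frac12\int_{-1}^1\big|P(e^{s+i(t_0+\ell t)})\big|\,dt .
\]
This is continuous in $(\ell,s)$. It is convex and nondecreasing in $s$, because $w\mapsto\log\int_{-1}^1|P(we^{i\ell t})|\,dt$ is subharmonic on $\C$. The quantity $D(\ell)=\Lambda_\ell(\ell)+\Lambda_\ell(-\ell)-2\Lambda_\ell(0)$ vanishes at $\ell=0$. We can therefore fix $\ell\in(0,1]$ such that either $D(\ell)=1$, or $\ell=1$ and $D(1)<1$. Write $\Lambda=\Lambda_\ell$ and
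\[
a=\frac{\Lambda(0)-\Lambda(-\ell)}\ell\ge0,\qquad b=\frac{\Lambda(\ell)-\Lambda(0)}\ell=a+\frac{D(\ell)}\ell,\qquad\bar a=\frac{a+b}2 .
\]
By convexity, $\Lambda(s)-\bar as\le\Lambda(0)+1/2$ for $|s|\le\ell$. Choose $t_0$ with $|P(e^{it_0})|=1$, and apply the mean value inequality to the entire function $P(e^\xi)e^{-\bar a\xi}$ on the disc of centre $it_0$ and radius $\ell$. We get $1\le\frac4\pi e^{\Lambda(0)+1/2}$. Hence $-1\le\Lambda(0)\le0$.

We claim that there are integers $0\le p\le q$ and an absolute constant $c_0>0$ such that
\begin{equation}\label{claim}
q-p+1\ge\frac1{2\ell}\quad\text{and}\quad e^{\Lambda(s)}\ge c_0\max(e^{ps},e^{qs})\quad\text{for all }s.
\end{equation}
Suppose first that $D(\ell)=1$. Then $b-a=1/\ell\ge1$. Take $p=\lceil a\rceil$ and $q=\lfloor b\rfloor$, so that $q-p+1\ge\lfloor1/\ell\rfloor$. By convexity, $\Lambda(s)\ge\Lambda(0)+as$ for $s\notin(-\ell,0)$ and $\Lambda(s)\ge\Lambda(0)+bs$ for $s\notin(0,\ell)$. Thus $\Lambda(s)\ge\Lambda(0)+js-1$ for all $s$ and all $j\in[a,b]$, and \eqref{claim} holds.

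Suppose now that $\ell=1$ and $D(1)<1$. The coefficients $P_j$ of $P$ satisfy $|P_j|e^{js}\le e^{\Lambda(s)}$ for all $s$. Taking $s=\pm1$ gives $|P_j|\le e^{1/2-|j-\bar a|}$. Since $\sum|P_j|\ge1$, some $|P_p|$ exceeds an absolute constant, and \eqref{claim} holds with $q=p$.

By \eqref{claim}, each circle $|w|=\rho>0$ contains an arc of angle $2\ell\ge1/(q-p+1)$ on which the mean of $|P|$ is at least $c_0\max(\rho^p,\rho^q)$. Jensen's inequality on that arc ends the proof; the case $\rho=0$ follows by continuity.
\end{proof}

\begin{theorem}\label{evaluation}
Let $N\ge1$. For every $\psi$ and $\mu$ we have $\|\delta_z\|_{(\A)^*}\approx E(|z|)$ on $\B_N$, with constants depending only on $N$.
\end{theorem}

\begin{proof}
Both sides equal $\psi^{-1}(1)$ at $z=0$. By unitary invariance we may take $z=re_1$ with $r>0$.

For the lower bound, fix $p\le q$, put $m=q-p+1$ and $k=\lceil m/2\rceil$, and let $\lambda$ be the minimum appearing in \eqref{defE}. The polynomial
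\[
Q(w)=\lambda\Big(\frac wr\Big)^p\Big(\frac1k\sum_{j=0}^{k-1}\Big(\frac wr\Big)^j\Big)^2
\]
has degree at most $q$, and $Q(r)=\lambda$. On the circle $|w|=\rho$ we have $|Q|\le X:=\lambda\max((\rho/r)^p,(\rho/r)^q)$, and by Parseval's formula the mean of $|Q|$ is at most $X/k$. So the mean of $\psi(|Q|)$ is at most $2\psi(X)/m$. By \eqref{slice} and the choice of $\lambda$,
\[
\int\psi(|Q(z_1)|)\,d\nu\lesssim\sum_{j\in\{p,q\}}\frac1{m(j+1)^{N-1}}\int\psi\big(\lambda s^j/r^j\big)\,d\mu(s)\le2 .
\]
Hence $\|Q(z_1)\|\lesssim1$ and $\|\delta_{re_1}\|\gtrsim\lambda$.

For the upper bound, let $\|f\|\le1$. The function $f(z_1,0')$ and its Fej\'er means are averages of rotations of $f$, so they also have norm at most $1$. We may thus assume that $f(z)=Q(z_1)$ for a nonzero polynomial $Q$. Let $\lambda=\max_{|w|=r}|Q(w)|$ and apply Lemma \ref{poly} to $P(w)=Q(rw)/\lambda$. With $m=q-p+1$ and $j\in\{p,q\}$, we obtain from \eqref{slice}
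\[
1\ge\int\psi(|Q(z_1)|)\,d\nu\gtrsim\frac1{m(j+1)^{N-1}}\int\psi\Big(\frac{c\lambda s^j}{2r^j}\Big)\,d\mu(s).
\]
By convexity, $\lambda\lesssim r^j/\beta(j,m)$ for both values of $j$. Therefore $|Q(r)|\lesssim E(r)$.
\end{proof}

Since $\beta(j,m)\le1/\psi^{-1}(m)$, we have $E(r)\to\infty$ as $r\to1$, and $E(1)=\infty$. In particular, $E\in L^\psi(\mu)$ forces $\mu(\{1\})=0$.

\subsection{A characterization of growth spaces}

We need the following theorem of Abakumov and Doubtsov \cite[Theorems 1.2 and 1.3]{AD}, which plays the same role in \cite{Ch}. \emph{Let $D:[0,1)\to(0,\infty)$ be continuous, nondecreasing and unbounded, and suppose that $\log D(r)$ is a convex function of $\log r$. Then there are finitely many $g_i\in H(\B_N)$ with $\sum_i|g_i(z)|\approx D(|z|)$.}

\begin{theorem}\label{growth}
Let $N\ge1$. For every $\psi$ and $\mu$, the following are equivalent.
\begin{enumerate}
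\item $\A(\B_N)=H_v^\infty(\B_N)$ for some weight $v$;
\item the identity of $\A(\B_N)$ is order bounded;
\item $E\in L^\psi(\mu)$.
\end{enumerate}
In that case one can take $v(z)=1/E(|z|)$.
\end{theorem}

\begin{proof}
By Theorem \ref{evaluation}, (3) implies (2), and also (1) with $v=1/E$.

Assume (2), and let $y$ be a dominating function. Consider the countable set of polynomials of norm at most $1$ with coefficients in $\mathbb Q+i\mathbb Q$. The lower bound in the previous proof, which is also valid for $r=1$, shows that the supremum of their moduli is $\gtrsim E(|z|)$ on $\overline{\B_N}$. So $E(|z|)\lesssim y(z)$ $\nu$-a.e., which gives (3).

Assume (1). The two norms are equivalent by the closed graph theorem, so $D(r)=\|\delta_{re_1}\|$ satisfies $D(|z|)v(z)\lesssim1$. By Hadamard's three circles theorem, $D$ has the properties required above. The corresponding functions $g_i$ belong to $H_v^\infty=\A$. Thus the functions $D(\rho|z|)\approx\sum|g_i(\rho z)|$, $\rho<1$, are bounded in $L^\psi(\nu)$. Letting $\rho\to1$ gives (3).
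\end{proof}

\section{Application to composition operators}

\subsection{Preliminary results}

Norms of test functions will be measured by
\[
S_b(x)=\sup_{0<h\le1}\frac{e^{-xh}}{G_b(h)},\qquad b\ge0,\ x>0 .
\]
This is nonincreasing in $b$ and in $x$, and $S_b(x)\le e^sS_b(x+s)$ for $s\ge0$. If $G_b$ is doubling, then $G_b(1/x)\lesssim(1+xh)^KG_b(h)$ for some $K$, so that
\begin{equation}\label{Sdoubling}
S_b(x)\lesssim1/G_b(1/x),\qquad x\ge1 .
\end{equation}
For $n\ge1$ and $w\in\overline\D$, let $f_n(w)=w^n(1+n(1-w))^{-2}$. We note that
\begin{equation}\label{fnlower}
|f_n(w)|\ge(1-h)^n(1+nh)^{-2}\ge e^{-4nh}\qquad\text{if }|1-w|\le h\le1/2 .
\end{equation}

\begin{lemma}\label{test}
In $\A(\B_N)$ we have $\|z_1^n\|\lesssim S_{N-1}(n/4)$ and $\|f_n(z_1)\|\lesssim S_N(n/4)$.
\end{lemma}

\begin{proof}
On $\overline\D$ we have $|1+n(1-w)|\ge1$, and the mean of $|1+n(1-w)|^{-2}$ on each circle $|w|=\rho\le1$ is at most $1/(2n+1)$. So both functions $f$ satisfy $|f(r\zeta)|\le r^n$ and $\int|f(r\zeta)|\,d\sigma\lesssim r^nn^{-b}$, with $b=N-1$ and $b=N$ respectively. By convexity, $\mathcal M(f/\lambda,r)\lesssim n^{-b}\psi(r^n/\lambda)$.

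Take $\lambda=2S_b(n/4)$ and $h_j=\min(1,2^j/n)$, for $j$ from $0$ to the first index with $h_j=1$. Split $[0,1]$ into $I_0=[1-h_0,1]$ and the intervals $I_j=[1-h_j,1-h_{j-1})$. On $I_j$ we have $r^n\le2e^{-nh_j/2}$, hence $r^n/\lambda\le e^{-nh_j/4}G_b(h_j)$. Since $\mu(I_j)\le W(h_j)$,
\[
\int\mathcal M(f/\lambda,r)\,d\mu(r)\lesssim\sum_j(nh_j)^{-b}e^{-nh_j/4}\lesssim1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{tauber}
Let $0\le a\le b$ and $0<h_0\le1$. Suppose that $e^{-nh/8}\lesssim G_a(h)S_b(n/4)$ for all integers $n\ge1$ and all $h\le h_0$. Then $G_b(h/2)\lesssim G_a(h)$ on $(0,1]$.
\end{lemma}

\begin{proof}
The hypothesis extends to $h\in[h_0,1]$, since $G_a\approx1$ there. So $S_a(n/8)\lesssim S_b(n/4)$. Taking $n=\lfloor8x\rfloor$, we find $K\ge1$ such that
\[
S_b(x)\le S_a(x)\le KS_b(2x),\qquad x\ge1 .
\]
Choose $h$ with $S_b(2x)\le2e^{-2xh}/G_b(h)$. As $e^{-xh}/G_b(h)\le S_b(x)$, we get $xh\le L:=\log(2K)$. Therefore $S_b(2x)\le2/G_b(L/x)$ for $x\ge\max(1,L)$. Fix an integer $m\ge1$ with $2^m\ge2L$. For $x\ge1$,
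\[
\frac{e^{-1}}{G_a(1/x)}\le S_a(x)\le K^{m+1}S_b(2^{m+1}x)\le\frac{2K^{m+1}}{G_b(1/(2x))}.\qedhere
\]
\end{proof}

Inequalities of this form improve themselves. It is convenient to say so on a logarithmic scale. Put
\[
\gamma(x)=\log_2\psi^{-1}(2^x),\qquad t_k=-\log_2W(2^{-k}).
\]
Both are nondecreasing, and $\log_2G_a(2^{-k})=\gamma(ak+t_k)$.

\begin{lemma}\label{improve}
Let $0\le a<b$ and suppose that $G_b(h/2)\lesssim G_a(h)$. Then $G_a$ and $G_b$ are doubling. Moreover, for each $m>0$ there is $C_m$ such that, for all integers $j\ge0$,
\[
\gamma(x+mj)\le\gamma(x)+C_m\qquad\text{whenever }x\ge aj+t_j .
\]
\end{lemma}

\begin{proof}
The first claim follows from $G_a\le G_b$. Let $\epsilon=b-a$ and $T_k=bk+t_k$, which increases strictly to infinity. By hypothesis, $\gamma(T_{k+1})\le\gamma(T_k-\epsilon k)+C$. If $x\ge aj+t_j$, there is $k\ge j$ with $T_k\le x+\epsilon j<T_{k+1}$. Then $T_k-\epsilon k\le x$, so $\gamma(x+\epsilon j)\le\gamma(T_{k+1})\le\gamma(x)+C$. It remains to iterate this $\lceil m/\epsilon\rceil$ times.
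\end{proof}

\subsection{A universal symbol}

We need a function which is very close to $1$ near a curve of the sphere, and whose modulus tends to $1$ at a power rate on a fixed portion of the sphere. The second property requires a construction of inner function type. Adding up sums of peak functions goes back to Aleksandrov \cite{Al} and L{\o}w \cite{Lo}, and quantitative inner functions were studied by Dupain \cite{Du}. Our multiplicative version is close in spirit to Doubtsov's pluriharmonic Riesz products \cite{Do}. The use of a fractional moment comes from multiplicative cascades \cite{KP}.

\begin{proposition}\label{symbol}
Let $N\ge2$. There are a holomorphic function $\theta:\B_N\to\D$ and constants $c,C>0$ and $\kappa\in(0,1)$ such that
\begin{enumerate}
\item[(a)] $\sigma\{\zeta:\ |1-\theta((1-h)\zeta)|\le h/32\}\ge ch^{N-1/2}$ for all small $h$;
\item[(b)] $\sigma\{\zeta:\ 1-|\theta((1-2^{-m})\zeta)|\le C2^{-\kappa m}\}\ge c$ for all integers $m\ge1$.
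\end{enumerate}
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $k$ or on the random choices. We use the metric $d(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|^{1/2}$ on $\Sp_N$. Its balls of radius $t\le1$ have measure $\approx t^{2N}$ \cite[Section 5.1]{Ru}, and $|\zeta-\eta|\le\sqrt2\,d(\zeta,\eta)$.

Let $\Pi(z)=z_1^2+z_2^2$ and $Z=\{\zeta\in\Sp_N:\Pi(\zeta)=1\}$. The function $u_*=\re\frac1{1-\Pi}$ is smooth and at least $1/2$ on $\overline{\B_N}\setminus Z$. Fix a closed cap $Q\subset\Sp_N\setminus Z$ of positive measure, and a smooth $\chi:\Sp_N\to[0,1]$ which equals $1$ on $Q$ and vanishes near $Z$. Put $U_0=\frac12+\chi\,(u_*-\frac12)$ on $\Sp_N$.

\emph{Step 1: a positive martingale on the sphere.} We construct random positive functions $U_k$ on $\Sp_N$ such that
\begin{equation}\label{lip}
|U_k(\eta)-U_k(\zeta)|\le L_k\,d(\zeta,\eta)\,U_k(\zeta),\qquad\zeta,\eta\in\Sp_N,
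\end{equation}
where $L_k=4^kL_0$, and $L_0\ge1$ is chosen so that \eqref{lip} holds for $k=0$. Suppose that $U_k$ is constructed, and write $L=L_k$. Fix a (non-random) maximal $1/L$-separated set $\{\zeta_j\}$. It has $\lesssim L^{2N}$ points, and the numbers $\tau_j=1+Ld(\zeta,\zeta_j)$ satisfy $\sum_j\tau_j^{-2N-1}\lesssim1$, uniformly in $\zeta$. Define on $\overline{\B_N}$
\[
p_j(z)=\big(1+L^2(1-\langle z,\zeta_j\rangle)\big)^{-N-1},\qquad P_k=\varepsilon\,\re\sum_j\xi_{k,j}\,U_k(\zeta_j)\,p_j ,
\]
where the $\xi_{k,j}$ are independent and uniformly distributed on the unit circle, and $\varepsilon>0$ is to be chosen.

We have $|p_j(\zeta)|\approx\tau_j^{-2N-2}$ and $U_k(\zeta_j)\le\tau_jU_k(\zeta)$. Hence $|P_k|\lesssim\varepsilon U_k$ on $\Sp_N$. If $Ld(\zeta,\eta)\le1$, the decomposition $\zeta_j=\zeta+(\zeta_j-\zeta)$ gives
\[
L^2|\langle\zeta-\eta,\zeta_j\rangle|\le L^2\big(d(\zeta,\eta)^2+2d(\zeta,\eta)d(\zeta,\zeta_j)\big)\le2Ld(\zeta,\eta)\,\tau_j .
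\]
As $1+Ld(\eta,\zeta_j)\approx\tau_j$, it follows that $|p_j(\eta)-p_j(\zeta)|\lesssim Ld(\zeta,\eta)\tau_j^{-2N-3}$. Summing over $j$,
\[
|P_k(\eta)-P_k(\zeta)|\lesssim\varepsilon Ld(\zeta,\eta)U_k(\zeta).
\]
If $Ld(\zeta,\eta)>1$, the same bound follows from $|P_k|\lesssim\varepsilon U_k$ and \eqref{lip}. We fix $\varepsilon$, depending only on $N$, such that on the sphere
\[
|P_k|\le U_k/2\quad\text{and}\quad|P_k(\eta)-P_k(\zeta)|\le Ld(\zeta,\eta)U_k(\zeta).
\]
Then $U_{k+1}=U_k+P_k$ lies between $U_k/2$ and $3U_k/2$, and satisfies \eqref{lip} with $L_{k+1}=4L$.

Let $\E_k$ be the conditional expectation given the $\xi_{i,j}$ with $i<k$. Each $\zeta$ is within $1/L$ of some $\zeta_j$, for which $U_k(\zeta_j)\ge U_k(\zeta)/2$ and $|p_j(\zeta)|\ge2^{-N-1}$. Consequently $\E_kP_k(\zeta)=0$ and
\[
\E_kP_k(\zeta)^2=\frac{\varepsilon^2}2\sum_jU_k(\zeta_j)^2|p_j(\zeta)|^2\gtrsim U_k(\zeta)^2 .
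\]
Since $\sqrt{1+x}\le1+x/2-x^2/16$ for $|x|\le1/2$, there is $\varrho\in(0,1)$ such that
\begin{equation}\label{moment}
\E\sqrt{U_k(\zeta)}\lesssim\varrho^k,\qquad\zeta\in\Sp_N .
\end{equation}

\emph{Step 2: passing to the ball.} The function $u_k=u_*+\sum_{i<k}P_i$ is pluriharmonic on $\B_N$. Its lower limit at any $\zeta\in\Sp_N$ is at least $U_k(\zeta)$, so $u_k>0$ by the minimum principle. Likewise $\sum_{i<k}P_i\ge-\max U_0$ on the sphere, hence on the ball. Moreover
\[
|P_k(z)|\lesssim(3/2)^kL_k^{-2}(1-|z|)^{-N-1},
\]
which is summable in $k$. So $u_k$ converges locally uniformly to a pluriharmonic function $u\ge\max(0,u_*-\max U_0)$, and $\E_ku(z)=u_k(z)$.

On $\overline{\B_N}$ we have $|\nabla P_k|\lesssim(3/2)^kL_k^{2N+2}$, and on $Q$ we have $u_k=U_k$. With $B=4^{2N+3}$, it follows that $|u_k((1-h)\zeta)-U_k(\zeta)|\lesssim B^kh$ for $\zeta\in Q$. By Jensen's inequality and \eqref{moment},
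\[
\E\sqrt{u((1-h)\zeta)}\le\E\sqrt{u_k((1-h)\zeta)}\lesssim\varrho^k+(B^kh)^{1/2},\qquad\zeta\in Q .
\]
Choose $k$ with $B^k\le h^{-1/2}<B^{k+1}$. The right side is then $\lesssim h^\kappa$, for some fixed $\kappa\in(0,1)$. Therefore
\[
\sum_{m\ge1}2^{\kappa m/2}\int_Q\sqrt{u((1-2^{-m})\zeta)}\,d\sigma(\zeta)
\]
has finite expectation. We fix a realization for which it is finite. By Chebyshev's inequality there is $C'$ such that, for every $m\geq1$,
\begin{equation}\label{usmall}
\sigma\{\zeta\in Q:\ u((1-2^{-m})\zeta)\le C'2^{-\kappa m}\}\ge\sigma(Q)/2 .
\end{equation}

\emph{Step 3: behaviour near $Z$.} Let $x_t=(\cos t,\sin t,0,\dots,0)$, and suppose that $\zeta\in\Sp_N$ satisfies $d(\zeta,x_t)<\sqrt h$. Put $\lambda=\langle\zeta,x_t\rangle$ and $\lambda'=\langle\zeta,x_{t+\pi/2}\rangle$. Then $\Pi(\zeta)=\lambda^2+\lambda'^2$ and $|\lambda'|^2\le1-|\lambda|^2\le2h$, so $|1-\Pi(\zeta)|\le4h$. At $z=(1-h)\zeta$ we get $|1-\Pi(z)|\le6h$ and $\re(1-\Pi(z))\ge h$, whence $u_*(z)\ge1/(36h)$. Since $d(x_s,x_t)\approx|s-t|$ for $|s-t|\le\pi$, there are $\gtrsim h^{-1/2}$ disjoint balls of this kind. Thus, for small $h$,
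\begin{equation}\label{ularge}
\sigma\{\zeta:\ u((1-h)\zeta)\ge1/(40h)\}\gtrsim h^{N-1/2}.
\end{equation}

In particular $u$ is not identically zero, so $u>0$. Let $F\in H(\B_N)$ have real part $2560\,u$, and put $\theta=(F-1)/(F+1)$. Then $|1-\theta|\le2/\re F$ and $1-|\theta|\le4\re F$. So \eqref{ularge} gives (a), and \eqref{usmall} gives (b).
\end{proof}

From now on, $\Theta=(\theta,0')$.

\subsection{The characterization}

\begin{theorem}\label{main}
Let $M\ge1$ and $N\ge2$. For every $\psi$ and $\mu$, the following are equivalent.
\begin{enumerate}
\item $\psi$ satisfies the $\Delta_\mu^2$--condition;
\item the weight $v(z)=1/G_0(1-|z|)$ is doubling, and $\A(\B_M)=H_v^\infty(\B_M)$ with equivalent norms;
\item $\A(\B_M)=H_v^\infty(\B_M)$ for some doubling weight $v$;
\item every composition operator on $\A(\B_M)$ is order bounded;
\item every composition operator is bounded on $\A(\B_N)$;
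\item $C_\Theta$ is bounded on $\A(\B_N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{improve} with $a=0$ and $b=1$, the function $G_0$ is doubling and $G_M(2^{-k})\lesssim G_0(2^{-k})$. Hence $G_M(h/2)\lesssim G_0(h)$ for all $h$. Lemma \ref{basic} then gives $\sup|f|v\lesssim\|f\|$.

For the reverse inequality, note that $G_0$ is unbounded because $G_1$ is, so $\mu(\{1\})=0$. It suffices to show that $r\mapsto G_0(1-r)$ belongs to $L^\psi(\mu)$. Let $W_j=W(2^{-j})$ and $x_j=\psi^{-1}(1/W_j)$. By \eqref{cond}, $\psi^{-1}(2^j/W_{j+1})\le Cx_j$. So $G_0(1-r)>Cx_j$ implies $\mu([r,1])<2^{-j}W_{j+1}$, and the set of such $r$ has $\mu$-measure at most $2^{-j}W_{j+1}$. Therefore
\[
\int\psi\Big(\frac{G_0(1-r)}C\Big)\,d\mu(r)\le\psi(x_0)+\sum_{j\ge0}\psi(x_{j+1})\,2^{-j}W_{j+1}=3 .
\]

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). The Schwarz--Pick lemma gives $1-|\phi(z)|\ge c_\phi(1-|z|)$. So $v(z)\lesssim v(\phi(z))$, and $C_\phi$ is bounded on $H_v^\infty=\A$. The identity is order bounded by Theorem \ref{growth}, hence so is $C_\phi$.

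(4)$\Rightarrow$(1). Let $\phi$ be the involutive automorphism of $\B_M$ exchanging $0$ and $te_1$, where $t>0$ and $1-t^2=1/64$. If $z\in\overline{\B_M}$ and $\re z_1\le0$, then
\[
1-|\phi(z)|\le\frac{(1-t^2)(1-|z|^2)}{|1-tz_1|^2}\le\frac{1-|z|}{32}.
\]
Let $y$ be a dominating function for $C_\phi$. Test it on the functions $f_n(\langle\cdot,\eta\rangle)$, with $\eta$ in a countable dense subset of $\Sp_M$. By Lemma \ref{test}, $f_n(|\phi(z)|)\lesssim S_M(n/4)\,y(z)$ holds $\nu$-a.e. The set $\{\re z_1\le0,\ |z|\ge1-h\}$ has $\nu$-measure at least $W(h)/2$, and $f_n(|\phi|)\ge e^{-nh/8}$ there by \eqref{fnlower}. Since $y\in L^\psi(\nu)$, Chebyshev's inequality gives $e^{-nh/8}\lesssim G_0(h)S_M(n/4)$. By Lemma \ref{tauber}, $G_1(h/2)\le G_M(h/2)\lesssim G_0(h)$.

So (1)--(4) are equivalent for every $M$. Taking $M=N$, we get (1)$\Rightarrow$(5), and (5)$\Rightarrow$(6) is trivial.

(6)$\Rightarrow$(1). Put $a=N-1/2$. By Proposition \ref{symbol}(a), \eqref{fnlower} and Lemmas \ref{basic} and \ref{test}, we have for small $h$ and all $n$
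\[
e^{-nh/8}\lesssim G_a(h)\,\|f_n\circ\theta\|\lesssim G_a(h)\,\|f_n(z_1)\|\lesssim G_a(h)\,S_N(n/4).
\]
Lemma \ref{tauber} gives $G_N(h/2)\lesssim G_a(h)$. By Lemma \ref{improve}, $G_N$ is doubling and
\begin{equation}\label{flat}
\gamma(x+mj)\le\gamma(x)+C_m\qquad\text{whenever }x\ge Nj+t_j .
\end{equation}
For $k\ge N$, apply \eqref{flat} with $x=k+t_k$, $j=\lfloor k/N\rfloor$ and $m=2N^2$. We find $G_N(2^{-k})\lesssim G_1(2^{-k})$. As $G_N$ is doubling, $G_1\approx G_N$. Since $N-1\ge1$, Lemma \ref{test} and \eqref{Sdoubling} now give
\[
\|z_1^n\|\lesssim S_1(n/4)\approx S_N(n/4)\lesssim1/G_N(4/n),\qquad n\ge4 .
\]

Let $k$ be large, $j=\lfloor\kappa k\rfloor$ and $n=2^{j+2}$. By Proposition \ref{symbol}(b), $|\theta((1-2^{-k})\zeta)|^n\gtrsim1$ on a set of $\sigma$-measure at least $c$. So Lemma \ref{basic} gives
\[
1\lesssim G_0(2^{-k})\,\|\theta^n\|\lesssim G_0(2^{-k})\,\|z_1^n\|\lesssim\frac{G_0(2^{-k})}{G_N(2^{-j})}.
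\]
In other words $\gamma(Nj+t_j)\le\gamma(t_k)+C$. Hence $x=\max(Nj+t_j,t_k)$ satisfies $\gamma(x)\le\gamma(t_k)+C$. Apply \eqref{flat} to this $x$ with $m=2N/\kappa$, so that $mj\ge Nk$. We obtain
\[
\gamma(Nk+t_k)\le\gamma(x+mj)\le\gamma(t_k)+C+C_m ,
\]
that is, $G_N(2^{-k})\lesssim G_0(2^{-k})$. Finally, for $2^{-k-1}<h\le2^{-k}$,
\[
G_1(h/2)\le G_N(2^{-k-2})\lesssim G_N(2^{-k})\lesssim G_0(2^{-k})\le G_0(h).\qedhere
\]
\end{proof}

\begin{remark}
The last implication tests $C_\Theta$ only on bounded functions. So $\A$ may be replaced in (5) and (6) by the closure of $H^\infty$ in $\A$.
\end{remark}

\begin{remark}\label{example}
A growth space need not satisfy these conditions. Take $\psi(x)=e^x-1$ and $W(h)=\exp(e-e^{1/h})$. Then $G_0(h)\approx e^{1/h}$ is not doubling, so \eqref{cond} fails. On the other hand, Lemma \ref{basic}(2) with $\ell=h^2/2$ gives $E(1-h)\lesssim e^{1/h}$. Also $\psi(e^{1/h}/2)\lesssim W(h)^{-1/2}$, and $\int W(1-r)^{-1/2}\,d\mu(r)=2$. Thus $E\in L^\psi(\mu)$, and $\A$ is a growth space in every dimension.
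\end{remark}

\section{Some consequences for particular weights and for non-radial measures}

We first explain where the $\Delta^2$--condition comes from. In terms of $\gamma$, it says that $\gamma(2x)\le\gamma(x)+C$ for large $x$.

\begin{corollary}\label{standard}
\begin{enumerate}
\item Suppose that $W(h)\gtrsim h^K$ for some $K>0$. Then \eqref{cond} holds if and only if $\psi$ satisfies the $\Delta^2$--condition and $\psi^{-1}(1/h)\lesssim G_0(h)$. If also $W(h)\lesssim h^\epsilon$ for some $\epsilon>0$, then \eqref{cond} is equivalent to the $\Delta^2$--condition.
\item Suppose that $W(h)\lesssim W(h/2)$, and let $N\ge1$. Then \eqref{cond} holds if and only if $\A(\B_N)$ is a growth space.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Assume \eqref{cond}. Clearly $\psi^{-1}(1/h)\lesssim G_0(h)$. There is $K'$ with $t_j\le K'j$ for all $j\ge1$. Lemma \ref{improve}, with $a=0$, $j=\lfloor x/K'\rfloor$ and $m=2K'$, gives $\gamma(2x)\le\gamma(x)+C$ for large $x$. Conversely, the $\Delta^2$--condition gives $G_1(h/2)\lesssim\psi^{-1}(h^{-K-1})\lesssim\psi^{-1}(1/h)$, which is $\lesssim G_0(h)$ by assumption. If $W(h)\lesssim h^\epsilon$, that assumption is automatic, since $\psi^{-1}(1/h)\lesssim\psi^{-1}(h^{-\epsilon})\lesssim G_0(h)$.

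(2) One direction is contained in Theorem \ref{main}. For the other, note that $G_N$ is doubling. Testing on $f_n(z_1)$ with $n=\lceil4/h\rceil$, we deduce from \eqref{Sdoubling}, \eqref{fnlower} and Lemma \ref{test} that $\|\delta_{(1-h)e_1}\|\gtrsim G_N(h)$. If $\A$ is a growth space, the nondecreasing function $r\mapsto\|\delta_{re_1}\|$ is in $L^\psi(\mu)$ by Theorem \ref{growth}. Chebyshev's inequality then gives $\|\delta_{(1-h)e_1}\|\lesssim G_0(h)$. So $G_1(h/2)\lesssim G_N(h)\lesssim G_0(h)$.
\end{proof}

If the weight is allowed to vary, much slower Orlicz functions become admissible.

\begin{corollary}\label{delta1}
Let $N\ge2$. There exists $\mu$ such that every composition operator is bounded on $\A(\B_N)$ if and only if $\psi$ satisfies the $\Delta^1$--condition. One can then take $W(h)=\psi(1)/\psi(1/h)$, for which $\A=H^\infty_v$ with $v(z)=1-|z|$.
\end{corollary}

\begin{proof}
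Assume the $\Delta^1$--condition and choose $W$ as indicated. Then $G_0(h)\approx1/h$. For small $h$ we have $1/(hW(h/2))\lesssim\psi(2C/h)$, so \eqref{cond} holds.

Conversely, assume \eqref{cond} for some $\mu$. The numbers $x_j=G_0(2^{-j})$ tend to infinity. As $G_0$ is doubling, there is $m$ with $x_{j+1}\le2^{mj}$ for large $j$. If $x_j\le x<x_{j+1}$, then $\log_2\psi(x)\ge t_j$. Lemma \ref{improve} with $a=0$ gives $\psi^{-1}(2^{mj}\psi(x))\le Cx$. Hence $x\psi(x)\le\psi(Cx)$ for large $x$.
\end{proof}

For instance, $\psi(x)=\exp(\log^2(1+x))-1$ satisfies the $\Delta^1$--condition but not the $\Delta^2$--condition. At the other extreme, \eqref{cond} fails for every $\psi$ when $W\equiv1$.

\begin{corollary}\label{hardy}
If $N\ge2$, the operator $C_\Theta$ is unbounded on every Hardy-Orlicz space $H^\psi(\B_N)$.
\end{corollary}

\begin{remark}\label{oldsymbol}
This contradicts \cite[Theorem 3.7]{Ch11}, as quoted in \cite{Ch13} and \cite{Ch}, according to which all composition operators are bounded on $H^\psi(\B_N)$ when $\psi$ satisfies the $\Delta^2$--condition. The failure of that statement for $N\ge2$ can also be checked directly, using the classical symbol $(I,0')$ with $I$ a nonconstant inner function \cite{Al}. Indeed, $\|z_1^n\|_{H^\psi}\to0$ by dominated convergence, while $\|I^n\|_{H^\psi}=\|1\|_{H^\psi}$ for all $n$. The characterization in \cite{Ch} for $\alpha>-1$ is not affected.

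The symbol $\varphi$ of \cite{Ch} does not detect this failure. On $\Sp_N$, the function $1-|\varphi|^2$ is real analytic and not identically zero, so a small negative power of it is integrable. Under the $\Delta^2$--condition it follows that $\psi^{-1}((1-|\varphi|)^{-N})\in L^\psi(\sigma)$. By Lemma \ref{basic}(2), $C_\varphi$ is then bounded on $H^\psi(\B_N)$.
\end{remark}

Finally, the structural part of Theorem \ref{main} does not require a radial measure.

\begin{theorem}\label{nonradial}
Let $N\ge2$ and let $\omega$ be a Borel probability measure on $\B_N$. Suppose that $X=H(\B_N)\cap L^\psi(\omega)$ is a Banach space continuously embedded in $H(\B_N)$. Let $\mu$ be the distribution of $|z|$ under $\omega$. The following are equivalent.
\begin{enumerate}
\item Every composition operator is bounded on $X$;
\item every composition operator on $X$ is order bounded into $L^\psi(\omega)$;
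\item $X=H_v^\infty$ for some doubling weight $v$;
\item $X=\A(\B_N)$ and $\psi$ satisfies the $\Delta^2_\mu$--condition.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $W>0$, since otherwise testing on $z_1^n$ would show that some point evaluation is unbounded. Each of (2) and (3) implies (1). By Theorem \ref{main}, (4) implies (3). It also implies (2), because the radial function $G_0(1-|z|)$ then belongs to $L^\psi(\omega)$.

Assume (1). On the unitary group, $U\mapsto\|C_U\|$ is finite and submultiplicative, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem and compactness, it is bounded by some $K$. With $dU$ the Haar measure,
\[
\iint\psi(|f\circ U|)\,d\omega\,dU=\int\psi(|f|)\,d\nu .
\]
So $\|f\|_X\le1$ implies $\|f\|\le K$. Conversely, if $\|f\|\le1$, then $\|f\circ U\|_X\le1$ for some $U$, whence $\|f\|_X\le K$. Thus $X=\A$, and Theorem \ref{main} gives (4).
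\end{proof}

We leave two questions open.
\begin{enumerate}
\item Assertion (5) of Theorem \ref{main} is characterized only for $N\ge2$. On the disc, \eqref{cond} is sufficient for the boundedness of all composition operators but not necessary, as $H^2(\D)$ shows. What is the exact condition for general $\psi$ and $\mu$? For $\psi(x)=x^2$ the answer is in \cite{LLQR2}.
\item In Theorem \ref{nonradial}(4), the equality $X=\A$ is a sampling property of $\omega$. We do not have a geometric description of it.
\end{enumerate}

\end{document}
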